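\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\lla}{{\boldsymbol{\lambda}}}
\newcommand{\mmu}{{\boldsymbol{\mu}}}
\newcommand{\nnu}{{\boldsymbol{\nu}}}
\newcommand{\zz}{{\boldsymbol{z}}}
\newcommand{\glm}{\mathfrak{gl}_m}
\newcommand{\slm}{\mathfrak{sl}_m}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\SV}{SV}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Conformal blocks and leading monomials]
{Products of level one conformal blocks\\ and leading monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

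\begin{abstract}
By comparing leading monomials we give a short elementary proof of the
theorem of Rim\'anyi and Varchenko that products of level one conformal
blocks span the $\slm$ conformal blocks of any level, for generic marked
points. The proof uses no dimension formula, and it selects a basis among
the products. In an appendix we extend the spanning statement to arbitrary
distinct points.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be the vector representation of $\slm$, let $\lla\in\N^m$ be a
partition of $n$, and let $z_1,\dots,z_n$ be distinct complex numbers. For
each level $\ell\geq\lambda_1-\lambda_m$ these data define a space of
conformal blocks $\CB^\ell_{\zz}(\lla)\subset V^{\otimes n}$. Rim\'anyi and
Varchenko \cite{RV} found an explicit generator $P_{\zz}(\lla)$ of this
space at level one. Their main theorem says that certain products $Q(\U)$ of
$\ell$ such generators span $\CB^\ell_{\zz}(\lla)$ for generic $\zz$. Their
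proof combines localization identities, iterated asymptotics, a recursion
for auxiliary spaces of polynomials, and the fusion rules. It is written out
for $m=2$ and sketched for larger $m$.

\medskip

We prove the theorem for all $m$ directly from the equations defining
$\CB^\ell_{\zz}(\lla)$. The idea is to keep the $z_a$ as variables, and to
order the monomials of each tensor factor as
$$
y^{(1)}<\dots<y^{(m)}<zy^{(1)}<\dots<zy^{(m)}<z^2y^{(1)}<\cdots .
$$
Up to a scalar, a level one block is the determinant formed from an initial
segment of this list. So the leading monomial of a product of level one
blocks is a product of diagonals. The defining equations force the upper
indices in the leading monomial of any conformal block to form a lattice
word of level $\ell$ (Lemma~\ref{lem:upper}). Conversely, every such word
comes from a product, obtained by grouping the columns of its Young tableau
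modulo $\ell$ (Lemma~\ref{lem:lower}). These two lemmas give the theorem
(Theorem~\ref{thm:main}), together with a basis and the dimension. Besides
linear algebra we use only that the weight of a singular vector is dominant.

\medskip

The Appendix is not needed for Theorem~\ref{thm:main}. There we show that
the products span for all distinct $z_a$, as conjectured in
\cite[Section 7.5]{RV}.

\medskip

The functions $P_{\zz}(\lla)$ and $Q(\U)$, the statement of
Proposition~\ref{prop:vanish}, and Proposition~\ref{prop:product} with its
proof are from \cite{RV}. So is the plan of studying extreme terms in $\zz$.
For $m=2$ that paper also has a basis indexed by lattice words, whose
members are sums of products. Level one blocks are known in physics as free
fermion determinants, see e.g.\ \cite{LWTX}; a different determinant for
$m=2$ appears in \cite{V}. For $\ell\geq\lambda_1$ our argument becomes the
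classical one for standard products of minors with a diagonal term order,
cf.\ \cite[Chapter 3]{St}. Lattice words of level $\ell$ encode standard
cylindric tableaux \cite{P}; for related uses of tableaux in the study of
conformal blocks see \cite{Su}. The Appendix is an explicit instance of the
flatness of level-rank duality \cite{NT}, and flatness was used to pass from
generic to arbitrary curves by Belkale \cite{B}. No result of these works is
assumed below.

\medskip

\noindent{\bf Conventions.} Throughout, $\N=\{0,1,2,\dots\}$, and integers
$m\geq2$ and $\ell\geq1$ are fixed. For $\mmu\in\N^m$ we write
$|\mmu|=\sum\mu_i$ and $d(\mmu)=\mu_1-\mu_m$. We always put $n=|\lla|$.
Empty products and determinants equal $1$. Generic means belonging to a
nonempty Zariski open set. References to \cite{RV} follow the numbering of
the arXiv version.

\section{The equations of conformal blocks}

\subsection{Words and singular vectors.}
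To a word $w=w_1\dots w_n$ in the letters $1,\dots,m$ we attach the monomial
$y_w=y^{(w_1)}_1\cdots y^{(w_n)}_n$, and we regard these monomials as a
basis of $V^{\otimes n}$. The {\em weight} of $w$, and of $y_w$, is the
vector in $\N^m$ that counts the occurrences of each letter. Put
$$
e^{(a)}_{i,j}=y^{(i)}_a\frac{\partial}{\partial y^{(j)}_a},\qquad
e_{i,j}=\sum_a e^{(a)}_{i,j},\qquad
E=\sum_a z_a\,e^{(a)}_{1,m}.
$$
The $e_{i,j}$ give the action of $\glm$. A vector is {\em singular} if all
$e_{i,j}$ with $i<j$ kill it, and $\SV(\lla)$ denotes the space of singular
vectors of weight $\lla$. By $\mathfrak{sl}_2$ theory, the weight of a
nonzero singular vector is a partition.

\subsection{The level condition.}
Call $\lla\in\N^m$ {\em restricted} if
\begin{equation}\label{eq:restricted}
\lambda_1\geq\lambda_2\geq\dots\geq\lambda_m\geq\lambda_1-\ell .
\end{equation}
Let $X\subset\C^n$ be the set of points with pairwise distinct coordinates.
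As in \cite{RV}, for restricted $\lla$ and $\zz\in X$ the space of conformal
blocks of level $\ell$ is
$$
\CB^\ell_{\zz}(\lla)=\{\,p\in\SV(\lla)\ |\ E^{\ell-d(\lla)+1}p=0\,\}.
$$
A {\em polynomial block} of weight $\lla$ is an element of
$\C[z_1,\dots,z_n]\otimes\SV(\lla)$ that satisfies the same equation
identically in $\zz$.

\section{The function $P_{\zz}(\lla)$ is a determinant}

\subsection{Definition, determinant formula.}
For a partition $\lla\in\N^m$, the function of \cite[Definition 4.1]{RV} is
$$
P_{\zz}(\lla)=\sum_{w\text{ of weight }\lla}\
\frac{y_w}{\prod_{(a,b):\,w_a<w_b}(z_a-z_b)} .
$$
By the row $[i,k]$ we mean the vector $(z_a^k\,y_a^{(i)})_{a=1,\dots,n}$.
Let $D$ be the $n\times n$ determinant with rows $[i,k]$ for $1\leq i\leq m$
and $0\leq k<\lambda_i$.

\begin{lemma}\label{lem:det}
We have $D=\pm P_{\zz}(\lla)\prod_{a<b}(z_b-z_a)$.
\end{lemma}

\begin{proof}
Both sides have weight $\lla$, and both change sign when two lower indices
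are exchanged simultaneously in $y$ and $z$. Hence it suffices to compare
the coefficients of $y_w$ for the weakly increasing word $w$. On each side
this coefficient is, up to sign, the product of $m$ Vandermonde determinants
$\prod_{a<b,\ w_a=w_b}(z_b-z_a)$.
\end{proof}

\subsection{Vanishing by repeated rows.}

\begin{proposition}\label{prop:vanish}
The vector $P_{\zz}(\lla)$ is singular. It is killed by $E$ if $d(\lla)>0$,
and by $E^2$ if $d(\lla)=0$.
\end{proposition}

\begin{proof}
We may replace $P_{\zz}(\lla)$ by $D$, on which a derivation acts one row at
a time. For $i<j$ the operator $e_{i,j}$ turns the rows $[j,k]$ into $[i,k]$
and kills the other rows. The new row is already present, since
$k<\lambda_j\leq\lambda_i$. Thus $e_{i,j}D=0$.

Likewise $E$ turns $[m,k]$ into $[1,k+1]$, which is already present unless
$k+1=\lambda_m=\lambda_1$. In this exceptional case $ED$ is $D$ with
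$[m,\lambda_m-1]$ replaced by $[1,\lambda_1]$, and a second application of
$E$ produces only repeated rows.
\end{proof}

\section{Products of determinants are conformal blocks}

We number the monomials with lower index $a$ by the positive integers:
$$
u_{km+i}(a)=z_a^k\,y^{(i)}_a\qquad(k\geq0,\ 1\leq i\leq m).
$$
For $U\subset\{1,\dots,n\}$ let $\nnu(U)\in\N^m$ be the unique partition of
$|U|$ with $d(\nnu(U))\leq1$. Let $P_U$ be $P_{\zz}(\nnu(U))$ written in the
variables with lower indices in $U$. By Lemma~\ref{lem:det},
$$
D_U:=\det\big(u_t(a)\big)_{1\leq t\leq|U|,\ a\in U}
=\pm P_U\prod_{a<b\text{ in }U}(z_b-z_a).
$$

\begin{definition}
Let $\lla$ be restricted. A decomposition $\U=(U_1,\dots,U_\ell)$ of
$\{1,\dots,n\}$ into disjoint, possibly empty, sets is {\em admissible} if
$\sum_j\nnu(U_j)=\lla$. Put
$$
Q(\U)=\prod_{j=1}^\ell P_{U_j},\qquad D(\U)=\prod_{j=1}^\ell D_{U_j}.
$$
\end{definition}

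Admissibility says that for $1\leq i<m$ exactly $\lambda_i-\lambda_{i+1}$ of
the numbers $|U_j|$ are congruent to $i$ modulo $m$. So the $Q(\U)$ are the
products of \cite[Definition 6.2]{RV}. At every $\zz\in X$ the vectors
$Q(\U)$ and $D(\U)$ differ by a nonzero scalar.

\begin{proposition}\label{prop:product}
If $\U$ is admissible, then $D(\U)$ is a polynomial block of weight $\lla$.
Hence $Q(\U)\in\CB^\ell_{\zz}(\lla)$ for all $\zz\in X$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:vanish} all factors are singular. Since
$\sum_jd(\nnu(U_j))=d(\lla)$, there are $d(\lla)$ factors killed by $E$,
and the remaining $\ell-d(\lla)$ are killed by $E^2$. Now apply the Leibniz
rule.
\end{proof}

\section{The products span $\CB^\ell_{\zz}(\lla)$}

\subsection{Leading words.}
The monomials $u_{t_1}(1)\cdots u_{t_n}(n)$ form a $\C$-basis of
$\C[\zz]\otimes V^{\otimes n}$. Order them lexicographically, comparing
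$t_n$ first, then $t_{n-1}$, and so on. The largest monomial of an element
$p\neq0$ is some $y_w$ times a monomial in $\zz$. We call $w$ the
{\em leading word} of $p$. Multiplication by $z_a$ adds $m$ to $t_a$, and
the lexicographic order is compatible with addition. Hence multiplying $p$
by a nonzero polynomial in $\zz$ does not change its leading word.

\begin{definition}
A {\em lattice word of level $\ell$} is a word all of whose initial segments
have restricted weight. Let $W^\ell(\lla)$ be the set of such words of
weight $\lla$.
\end{definition}

\subsection{The leading word of a conformal block.}

\begin{lemma}\label{lem:upper}
Let $\lla$ be restricted. The leading word of a nonzero polynomial block $p$
of weight $\lla$ belongs to $W^\ell(\lla)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write
$p=\sum_{t\geq1}p_t\,u_t(n)$, where the $p_t$ involve only lower indices
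less than $n$, and set $p_0=0$. Let $q=p_r$ be the last nonzero coefficient,
and let $i\in\{1,\dots,m\}$ be congruent to $r$ modulo $m$. The leading word
of $p$ is that of $q$ followed by $i$. The weight $\mmu$ of $q$ is $\lla$
with its $i$th entry lowered by one. It suffices to show that $\mmu$ is
restricted and that $q$ is a polynomial block.

For $j<k$ the operator $e_{j,k}$ either kills $u_t(n)$ or lowers $t$. So the
coefficient of $u_r(n)$ in $e_{j,k}p=0$ is $e_{j,k}q$. Thus $q$ is singular,
and $\mmu$ is a partition.

Put $s=\ell-d(\lla)+1$. The operator $E$ sends $u_t(n)$ to $u_{t+1}(n)$ if
$m$ divides $t$, and to $0$ otherwise. The coefficient of $u_t(n)$ in
$E^sp=0$ therefore gives
$$
E^sp_t=\begin{cases}
-s\,E^{s-1}p_{t-1}&\text{if }t\equiv1\pmod m,\\
0&\text{otherwise.}
\end{cases}
$$
\begin{itemize}
\item If $1<i<m$, then $d(\mmu)=d(\lla)$, and $t=r$ gives $E^sq=0$.
\item If $i=1$, then $d(\mmu)=d(\lla)-1$, and $t=r,\ r-1$ give
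$E^{s+1}q=-sE^sp_{r-1}=0$.
\item If $i=m$, then $d(\mmu)=d(\lla)+1$, and $t=r+1$ gives $E^{s-1}q=0$.
Since $q\neq0$, this forces $s\geq2$.
\end{itemize}
In each case $d(\mmu)\leq\ell$ and $E^{\ell-d(\mmu)+1}q=0$.
\end{proof}

\subsection{A product with a given leading word.}
Let $w\in W^\ell(\lla)$. Its Young tableau has the number $a$ in the box
$(w_a,c_a)$, that is, in row $w_a$ and column
$c_a=\#\{b\leq a\ |\ w_b=w_a\}$. Define $\U(w)=(U_1,\dots,U_\ell)$ by
$$
U_j=\{\,a\ |\ c_a\equiv j\pmod\ell\,\}.
$$

\begin{lemma}\label{lem:lower}
The decomposition $\U(w)$ is admissible, and the leading word of $D(\U(w))$
is $w$.
\end{lemma}

\begin{proof}
For $1\leq j\leq\ell$ consider the sequence of boxes
\begin{equation}\label{eq:chain}
(1,j),\dots,(m,j),\ (1,j+\ell),\dots,(m,j+\ell),\ (1,j+2\ell),\dots
\end{equation}
By \eqref{eq:restricted}, if the diagram of a restricted partition contains
a box of this sequence, then it contains all earlier ones. For every $a$ the
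numbers $1,\dots,a$ occupy such a diagram. Hence the sequence is filled in
order: the $t$th smallest element $a$ of $U_j$ lies in the $t$th box, and so
$w_a\equiv t\pmod m$.

The largest monomial of $D_{U_j}$ is the diagonal one. In it this element
$a$ contributes $u_t(a)$, which is $y_a^{(w_a)}$ times a power of $z_a$. The
largest monomial of $\prod_jD_{U_j}$ is the product of the diagonals, so its
leading word is $w$. Comparing weights gives $\sum_j\nnu(U_j)=\lla$.
\end{proof}

\subsection{Conclusion.}

\begin{theorem}\label{thm:main}
Let $\lla\in\N^m$ be a partition with $d(\lla)\leq\ell$. For generic $\zz$
the products $Q(\U(w))$, $w\in W^\ell(\lla)$, form a basis of
$\CB^\ell_{\zz}(\lla)$. In particular, for generic $\zz$ the $Q(\U)$ with
$\U$ admissible span $\CB^\ell_{\zz}(\lla)$.
\end{theorem}

\begin{proof}
Let $K=\C(z_1,\dots,z_n)$, and let $B$ be the kernel of $E^{\ell-d(\lla)+1}$
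on $K\otimes\SV(\lla)$. After clearing denominators, Lemma~\ref{lem:upper}
shows that an element of $B$ vanishes if its coefficients at all $y_w$,
$w\in W^\ell(\lla)$, vanish. Thus $\dim_KB\leq|W^\ell(\lla)|$.

The $D(\U(w))$ lie in $B$. They are independent over $\C[\zz]$, hence over
$K$, because by Lemma~\ref{lem:lower} the nonzero terms of a relation would
have distinct leading words, and therefore distinct largest monomials. So
they form a basis of $B$.

Finally, the matrix of $E^{\ell-d(\lla)+1}$ on $\SV(\lla)$ and the
coefficient matrix of the $D(\U(w))$ keep their ranks when $\zz$ is
specialized to a generic point.
\end{proof}

\begin{example}
Let $m=\ell=2$ and $\lla=(3,2)$. The lattice words of level $2$ are $11212$,
$11221$, $12112$, $12121$. The corresponding basis is
$$
P_{\{1,3,4\}}P_{\{2,5\}},\quad P_{\{1,3,5\}}P_{\{2,4\}},\quad
P_{\{1,2,4\}}P_{\{3,5\}},\quad P_{\{1,2,5\}}P_{\{3,4\}}.
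$$
\end{example}

For $\ell=1$ there is one restricted partition of each size, so $W^1(\lla)$
consists of a single word. The dimension of $\CB^\ell_{\zz}(\lla)$ does not
depend on $\zz\in X$; this standard fact is proved in
Proposition~\ref{prop:dim} below. Since $P_{\zz}(\lla)\neq0$ on $X$, we also
recover \cite[Theorem 4.7]{RV}.

\begin{corollary}
If $\lla$ is a partition with $d(\lla)\leq1$, then $P_{\zz}(\lla)$ is a
basis of $\CB^1_{\zz}(\lla)$ for every $\zz\in X$. \qed
\end{corollary}

\section{Appendix: Arbitrary distinct points}

Fix a restricted $\lla$. We show that neither the space of conformal blocks
nor the span of the products changes dimension on $X$. Write
$\partial_a=\partial/\partial z_a$.

\begin{lemma}\label{lem:rank}
Let $M$, $A_a$, $B_a$ be holomorphic matrix functions on $X$ such that
$\partial_aM=A_aM+MB_a$ for all $a$. Then $M$ has constant rank.
\end{lemma}

\begin{proof}
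Along a smooth path in the connected manifold $X$ we get an equation
$M'=AM+MB$. Its solution is $G\,M(0)\,H$, where $G'=AG$, $H'=HB$, and
$G(0)$, $H(0)$ are identity matrices. Both $G$ and $H$ are invertible.
\end{proof}

Let $\pi_{a,b}=\sum_{i,j}e^{(a)}_{i,j}e^{(b)}_{j,i}$ be the transposition of
the factors $a$ and $b$ of $V^{\otimes n}$. The Knizhnik--Zamolodchikov
operators
$$
A_a=\frac1{\ell+m}\sum_{b\neq a}\frac{\pi_{a,b}}{z_a-z_b}
$$
commute with $\glm$, and so they preserve $\SV(\lla)$.

\subsection{The dimension of the space of conformal blocks.}

\begin{proposition}\label{prop:dim}
The dimension of $\CB^\ell_{\zz}(\lla)$ is constant on $X$.
\end{proposition}

\begin{proof}
Since $\pi_{a,b}$ commutes with $e^{(a)}_{1,m}+e^{(b)}_{1,m}$, we have
$$
\frac{[\pi_{a,b},E]}{z_a-z_b}=[\pi_{a,b},e^{(a)}_{1,m}]
=\sum_i\big(e^{(a)}_{i,m}e^{(b)}_{1,i}-e^{(a)}_{1,i}e^{(b)}_{i,m}\big).
$$
For $b=a$ the last expression acts on $V^{\otimes n}$ as
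$-m\,e^{(a)}_{1,m}$. Its sum over all $b$ acts on $\SV(\mmu)$ as
$d(\mmu)\,e^{(a)}_{1,m}$. Therefore
$$
[A_a,E]=\frac{d(\mmu)+m}{\ell+m}\,e^{(a)}_{1,m}\qquad\text{on }\SV(\mmu).
$$
Let $p\in\SV(\lla)$ and $s=\ell-d(\lla)+1$. The operator $E$ commutes with
$e^{(a)}_{1,m}$ and with all $e_{i,j}$, $i<j$. So $E^kp$ is zero or a
singular vector of weight $\mmu$ with $d(\mmu)=d(\lla)+2k$. Hence
\begin{align*}
[A_a,E^s]\,p&=\sum_{k=0}^{s-1}\frac{d(\lla)+2k+m}{\ell+m}\;
e^{(a)}_{1,m}E^{s-1}p\\
&=s\,e^{(a)}_{1,m}E^{s-1}p=(\partial_aE^s)\,p .
\end{align*}
Apply Lemma~\ref{lem:rank} to $M=E^s:\SV(\lla)\to V^{\otimes n}$, with
$B_a=-A_a|_{\SV(\lla)}$.
\end{proof}

\subsection{The dimension of the span of the products.}
We collect the products into one determinant. Label the $n$ boxes
$(i,k\ell+j)$ of $\lla$ by the set of triples
$$
\Lambda=\{(i,j,k)\ |\ 1\leq i\leq m,\ 1\leq j\leq\ell,\ k\geq0,\
k\ell+j\leq\lambda_i\}.
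$$
With new variables $x^{(j)}_a$, $1\leq j\leq\ell$, put
$$
f_{i,j,k}(a)=y^{(i)}_ax^{(j)}_az_a^k,\qquad
F=\det\big(f_\beta(a)\big)_{\beta\in\Lambda,\ 1\leq a\leq n}.
$$
The diagram of $\lla$ meets the sequence \eqref{eq:chain} in an initial
segment, say of length $n_j$. So the rows of $F$ with a given $j$ are
$x^{(j)}u_1,\dots,x^{(j)}u_{n_j}$, and Laplace expansion gives
\begin{equation}\label{eq:laplace}
F=\sum_{\U:\ |U_j|=n_j}\pm\,D(\U)\prod_{j=1}^\ell\prod_{a\in U_j}x^{(j)}_a .
\end{equation}
All $\U$ in this sum are admissible, since $F$ has weight $\lla$ in $y$.
Every $\U(w)$ is among them.

\begin{proposition}\label{prop:span}
The span of the vectors $D(\U)$ occurring in \eqref{eq:laplace} has constant
dimension on $X$.
\end{proposition}

\begin{proof}
This dimension is the rank of the coefficient matrix of $F$, whose rows are
indexed by $y$-monomials and whose columns are indexed by $x$-monomials. Let
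$\pi'_{a,b}$ exchange the lower indices $a$, $b$ in the $x$ variables. By
Lemma~\ref{lem:rank} it is enough to prove
\begin{equation}\label{eq:KZ}
\sum_{b\neq a}\frac{\pi_{a,b}+\pi'_{a,b}}{z_a-z_b}\,F=(\ell+m)\,\partial_aF .
\end{equation}
We will use the following property of $\Lambda$. If $(i,j,k)\in\Lambda$ and
$0\leq h<k$, then
\begin{equation}\label{eq:closed}
(i,j',h)\in\Lambda\quad\text{and}\quad(i',j,h)\in\Lambda
\qquad\text{for all }i',\,j'.
\end{equation}
Indeed, $h\ell+j'\leq k\ell<\lambda_i$ and
$h\ell+j\leq\lambda_i-\ell\leq\lambda_{i'}$.

Fix $a$. In the determinant $F$, let $C_\beta$ be the cofactor of the entry
$(\beta,a)$. For $\gamma\neq\beta$ and $b\neq a$, let $C^b_{\beta,\gamma}$
be the cofactor of the pair of entries $(\beta,a)$, $(\gamma,b)$; it
contains no variable with lower index $a$ or $b$. Expanding $F$ along the
columns $a$, $b$, and $C_\beta$ along the row $\gamma$, we get
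\begin{gather}
F=\sum_{\{\beta,\gamma\}}
\big(f_\beta(a)f_\gamma(b)-f_\gamma(a)f_\beta(b)\big)\,C^b_{\beta,\gamma},
\label{eq:two}\\
\sum_{b\neq a}f_\eta(b)\,C^b_{\beta,\gamma}=\delta_{\eta,\gamma}\,C_\beta
\qquad\text{for }\eta\in\Lambda,\ \eta\neq\beta.
\label{eq:row}
\end{gather}
Name each pair so that $\beta=(i,j,k)$ and $\gamma=(i',j',k')$ with
$k\geq k'$. The operator $(\pi_{a,b}+\pi'_{a,b})/(z_a-z_b)$ sends the
bracket in \eqref{eq:two} to
\begin{multline*}
\frac{z_a^kz_b^{k'}-z_a^{k'}z_b^k}{z_a-z_b}
\Big(y_a^{(i')}x_a^{(j)}y_b^{(i)}x_b^{(j')}
+y_a^{(i)}x_a^{(j')}y_b^{(i')}x_b^{(j)}\Big)\\
=\sum_{h=k'}^{k-1}\big(f_{i',j,g}(a)f_{i,j',h}(b)
+f_{i,j',g}(a)f_{i',j,h}(b)\big),
\end{multline*}
where $g=k+k'-1-h$. Multiply by $C^b_{\beta,\gamma}$ and sum over $b\neq a$.
By \eqref{eq:closed} and \eqref{eq:row}, a term survives only if its triple
at $b$ equals $\gamma$. So the pair contributes nothing to the left side of
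\eqref{eq:KZ} if $k'=k$, and it contributes
$$
(\delta_{i,i'}+\delta_{j,j'})\,f_{i,j,k-1}(a)\,C_\beta
$$
if $k'<k$. By \eqref{eq:closed} again, for fixed $\beta$ the triples
$\gamma\in\Lambda$ with $k'<k$ include exactly $k\ell$ with $i'=i$ and
exactly $km$ with $j'=j$. As $k f_{i,j,k-1}(a)=\partial_af_\beta(a)$, the
total is
$(\ell+m)\sum_\beta(\partial_af_\beta(a))\,C_\beta=(\ell+m)\,\partial_aF$.
\end{proof}

The span in Proposition~\ref{prop:span} is contained in
$\CB^\ell_{\zz}(\lla)$, and by Theorem~\ref{thm:main} the two spaces agree
at a generic point. Both have constant dimension, so they agree everywhere.
This proves the following theorem.

\begin{theorem}
Let $\lla\in\N^m$ be a partition with $d(\lla)\leq\ell$. For every
$\zz\in X$ the space $\CB^\ell_{\zz}(\lla)$ has dimension $|W^\ell(\lla)|$
and is spanned by the products $Q(\U)$ with $\U$ admissible. \qed
\end{theorem}

\begin{remark}
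We do not claim that the particular products $Q(\U(w))$ stay independent at
every point of $X$. For $\ell=1$, identity \eqref{eq:KZ} is equivalent to
the KZ equation for $P_{\zz}(\lla)$ in \cite[Section 5]{RV} and
\cite[Theorem 2.6]{RSV}.
\end{remark}

\end{document}
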